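\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
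\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title{Second-order coding rates for the Gaussian degraded relay channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We study the largest code of length $n$ for the Gaussian degraded relay channel, with a fixed error probability and per-codeword power constraints. When the relay has a smaller signal-to-noise ratio than the source, we prove a normal approximation with an explicit dispersion and remainder $O(n^{1/3}\log^2 n)$. When the two ratios are equal, no finite dispersion exists: the loss from capacity has exact order $n^{5/9}(\log n)^{4/9}$, or $n^{3/5}(\log n)^{2/5}$ for two identical links in cascade. In the remaining case the loss is $O(\sqrt n)$. The optimal code rests on a predictable choice of means and scales, an idea from the limit theory of sublinear expectations.

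\section{Introduction}

Let $\{N_t,N_t':t\geq1\}$ be independent standard Gaussian random variables, and let $g\geq0$ and $P_1,P_2>0$. At time $t$, a source sends $X_t$ and a relay sends $U_t$. The relay and the destination receive, respectively,
\begin{equation}\label{model}
Y_t=X_t+N_t,\qquad Z_t=gY_t+U_t+N_t'.
\end{equation}
In a {\it code} of length $n$ and size $M$, the message $W$ is uniform on $\{1,\dots,M\}$, the vector $X^n=(X_1,\dots,X_n)$ is a function of $W$, each $U_t$ is a function of $Y^{t-1}$, and the estimate $\widehat W$ is a function of $Z^n$. For every message and every received sequence we require
\begin{equation}\label{power}
\sum_{t=1}^nX_t^2\leq nP_1,\qquad \sum_{t=1}^nU_t^2\leq nP_2 .
\end{equation}
For $0<\eps<1$, let $M^*(n,\eps)$ be the largest size of a code with $\PP(\widehat W\neq W)\leq\eps$. Logarithms are natural, $\Phi$ is the standard normal distribution function, and
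\[
\sC(x)=\tfrac12\log(1+x),\qquad \sV(x)=\frac{x(x+2)}{2(1+x)^2},\qquad \nu=1+g^2 .
\]

Relay channels go back to \citet{vdM71}. For $g>0$, \eqref{model} is the Gaussian degraded relay channel of \citet{CE79}, rescaled so that both noises have variance one. For $g=0$, it is a cascade of two Gaussian links. Cover and El Gamal showed that the capacity is
\begin{equation}\label{cap}
C=\max_{0\leq\rho\leq1}\min\Big\{\sC\big((1-\rho^2)P_1\big),\ \sC\Big(\frac{g^2P_1+P_2+2g\rho\sqrt{P_1P_2}}{\nu}\Big)\Big\}.
\end{equation}
The two terms correspond to the cut around the source and the cut around the destination. For the strong converse, see \citet{FT19}.

For a single Gaussian link of power $P$, \citet{Ha09} and \citet{PPV10} refined the capacity theorem to the normal approximation
\begin{equation}\label{p2p}
n\sC(P)+\sqrt{n\sV(P)}\,\Phi^{-1}(\eps)+O(\log n)
\end{equation}
for the logarithm of the largest code size; the remainder is that of the latter paper. The constant $\sV(P)$ is called the {\it dispersion}. Recently, \citet{Ta26a,Ta26b,Ta26c} found the second-order terms for the Gaussian multiple-access and broadcast channels.

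For the relay channel, even the order of the second term has, as far as we know, remained open. The closest work is \citet{FT17}, where \eqref{power} is imposed in expectation. That paper determines the first term for each $\eps$. Its lower bound on the second term has order $-n^{4/5}$, and its upper bound has order $\sqrt n$ up to logarithms. The difficulty is that the relay must decode while the transmission is in progress. If time is divided into $k$ equal blocks, one block is wasted, and each of the others needs a safety margin of order $\sqrt{n/k}$. The resulting loss $n/k+\sqrt{nk}$ is at least of order $n^{2/3}$.

Our aim is to find the true order for all $g,P_1,P_2$, and the exact coefficient when $P_2<P_1$. This range contains all cases in which the optimal $\rho$ in \eqref{cap} must be positive. In it we prove that
\[
\log M^*(n,\eps)=nC+\sqrt{nV_*}\,\Phi^{-1}(\eps)+O(n^{1/3}\log^2n),
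\]
with $V_*$ given in \eqref{Vstar}. No such expansion holds when $P_2=P_1$. There we prove that
\[
nC-\log M^*(n,\eps)\asymp
\begin{cases}
n^{5/9}(\log n)^{4/9}&\text{if } g>0,\\
n^{3/5}(\log n)^{2/5}&\text{if } g=0.
\end{cases}
\]
For $P_2>P_1$ we show that the second term is $O(\sqrt n)$, but we do not find its coefficient.

The starting point is an idea of \citet{FPSS19}. They consider sums whose increments have uncertain means and variances. Each increment is centered and rescaled by quantities chosen from the past, according to the derivatives of a test function at the current partial sum. A telescoping argument then gives a point mass or an ordinary Gaussian law as the limit, in spite of the uncertainty. We use such predictable choices to design a code. Four random sums govern its performance: the two energies, and the information gathered by the relay and by the destination. We steer the first three to prescribed values, with errors much smaller than $\sqrt n$. The steering costs nothing to first order, and the fourth sum then obeys a classical central limit theorem.

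The energies are steered by the sign rule of \citet{FPSS19}. Steering the information of the relay seems to require feedback to the source, which is how \citet{WSA20} control an information sum on a single link. We avoid feedback by adding a weak layer to the signal of the source. The relay listens to this layer until it has decoded, and from then on it helps to transmit the layer. Thus no safety margin is wasted. Cooperation that begins at a random decoding time appears, for fading channels, in \citet{AES05}. Our stopping rule is that of \citet{PPV11}.

Section 2 states the normal approximation. Section 3 treats the cases $P_2\geq P_1$. The longer proofs are collected in Section 4. Throughout, $K$ and $c$ denote positive constants that depend only on $g,P_1,P_2,\eps$ and may change from line to line, and $n$ is sufficiently large.

\section{Normal approximation with rate of convergence}

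In this section $P_2<P_1$. We first give the dispersion, and then apply the result to power constraints in expectation.

\subsection{The dispersion}

Let $\kappa$ be the unique positive solution of $P_1-\kappa^2P_2=(1+g\kappa)^2P_2$, and denote the common value by $q$. At $\rho=\kappa\sqrt{P_2/P_1}$ both terms in \eqref{cap} equal $\sC(q)$. The first is decreasing in $\rho$ and the second is nondecreasing, so $C=\sC(q)$. Define
\begin{equation}\label{Vstar}
\lambda=\frac{g}{g+\kappa\nu}\in[0,1),\qquad
V_*=\sV(q)\Big(1-\frac{2\lambda(1-\lambda)}{\nu}\Big).
\end{equation}

\begin{theorem}\label{t1}
If $P_2<P_1$, then for every $\eps\in(0,1)$,
\[
-Kn^{1/3}\log^2n\leq\log M^*(n,\eps)-nC-\sqrt{nV_*}\,\Phi^{-1}(\eps)\leq Kn^{1/4}\log n .
\]
The upper bound remains valid with complete feedback, that is, when $X_t$ is a function of $(W,Y^{t-1},Z^{t-1})$ and $U_t$ is a function of $(Y^{t-1},Z^{t-1})$.
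\end{theorem}

\begin{remark}
Feedback therefore does not improve the second term. If $g>0$, then $V_*<\sV(q)$. For $\eps<1/2$ and large $n$, the relay channel thus carries more messages than a single Gaussian link of the same capacity. For example, $g=1$, $P_1=5$, $P_2=1$ gives $\kappa=1$, $q=4$, $\lambda=1/3$ and $V_*=\frac79\sV(4)$.
\end{remark}

The lower bound in Theorem \ref{t1} follows by taking $x=\Phi^{-1}(\eps-K/\sqrt n)$ in the next result. This result and the upper bound are proved in Section 4.1.

\begin{proposition}\label{p1}
Suppose $P_2<P_1$ and $|x|\leq\sqrt{\log n}$. There is a code of length $n$ with
\[
\log M\geq nC+x\sqrt{nV_*}-Kn^{1/3}\log^2n,\qquad
\PP(\widehat W\neq W)\leq\Phi(x)+\frac K{\sqrt n}.
\]
\end{proposition}

\subsection{Power constraints in expectation}

Let $\overline M^*(n,\eps)$ be the largest code size when \eqref{power} is required only in expectation. Let $\overline C$ and $\overline V_*$ be the values of $C$ and $V_*$ for the powers $P_i/(1-\eps)$. \citet{FT17} proved that $n^{-1}\log\overline M^*(n,\eps)\to\overline C$. For $P_2<P_1$, we reduce the loss in their lower bound from order $n^{4/5}$ to order $\sqrt{n\log n}$.

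\begin{corollary}
If $P_2<P_1$, then $\log\overline M^*(n,\eps)\geq n\overline C-\sqrt{\overline V_*\,n\log n}-K\sqrt n$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{p1} with powers $P_i/(1-\eps)$, length $n'=n-\lceil K_1\sqrt n\rceil$ and $x=-\sqrt{\log n'}$. The error probability is at most $\eps_n=K/\sqrt n$, with $K$ independent of $K_1$. Add messages for which the source is silent, so that the original messages form a fraction $\pi\in[1-\eps+2\eps_n,1-\eps+3\eps_n]$ of the total. For the original messages, the source first sends one symbol equal to $\log n$. The relay runs the code only if its first observation exceeds $\frac12\log n$. The error probability is at most $1-\pi+\eps_n+1/n\leq\eps$. The expected energies are at most $(\pi+1/n)n'P_i/(1-\eps)+\log^2n$, which is at most $nP_i$ if $K_1$ is large.
\end{proof}

\section{Critical and strong relays}

In this section $P_2\geq P_1$, so $C=\sC(P_1)$, and there is no feedback. When $P_2=P_1$, each cut by itself would allow a loss of order $\sqrt n$. The actual loss is larger.

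\begin{theorem}\label{t2}
Suppose $P_2=P_1$. Let $\alpha=5/9$ if $g>0$ and $\alpha=3/5$ if $g=0$. For every $\eps\in(0,1)$,
\[
c\,n^{\alpha}(\log n)^{1-\alpha}\leq nC-\log M^*(n,\eps)\leq K\,n^{\alpha}(\log n)^{1-\alpha}.
\]
\end{theorem}

\begin{remark}
The left inequality holds for arbitrary relay functions. Its proof shows that, in any code close to capacity, the relay can estimate the symbols of the source with a short delay. It can still do so when the noise is slightly stronger during one time window. This ability forces redundancy in a positive fraction of all windows.
\end{remark}

\begin{theorem}\label{t3}
If $P_2>P_1$, then for every $\eps\in(0,1)$,
\[
-K\sqrt n\leq\log M^*(n,\eps)-nC\leq\sqrt{n\sV(P_1)}\,\Phi^{-1}(\eps)+K\log n .
\]
In particular, the loss has exact order $\sqrt n$ when $\eps<1/2$.
\end{theorem}

Theorems \ref{t2} and \ref{t3} are proved in Section 4.2.

\section{Proofs}

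Write $\ell=\log n$, and let $\phi_v$ be the density of $N(0,v)$. A statement holds {\it with high probability} if it fails with probability $O(1/n)$.

We use two standard estimates. Let $\xi_t$ be standard Gaussian vectors of a fixed dimension, adapted to a filtration $(\cF_t)$, with $\xi_t$ independent of $\cF_{t-1}$. Write $\E_{t-1}=\E[\,\cdot\,|\cF_{t-1}]$. First, let $D_t$ be a polynomial of degree at most two in $\xi_t$, with predictable coefficients bounded by a nonrandom $d_t\leq K$. Then $\E_{t-1}e^{s(D_t-\E_{t-1}D_t)}\leq e^{Ks^2d_t^2}$ for $|s|\leq c$. By Chernoff's bound and a union bound, with high probability,
\begin{equation}\label{bern}
\Big|\sum_{t\in I}(D_t-\E_{t-1}D_t)\Big|\leq K\Big(\ell\sum_{t\in I}d_t^2\Big)^{1/2}+K\ell
\quad\text{for all intervals } I\subset[1,n].
\end{equation}
Second, let $F=\sum_{t\in I}(\xi_t^\top\Theta\xi_t-\tr\Theta+c_t^\top\xi_t)$, where $\Theta$ is a fixed symmetric matrix and the $c_t$ are predictable with $\sum|c_t|^2\leq Kn$ surely. Separating the quadratic and linear parts by the Cauchy--Schwarz inequality gives
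\begin{equation}\label{mgf}
\log\E e^{sF}\leq Kns^2\quad\text{for } |s|\leq c .
\end{equation}

We also use {\it padding}. Suppose that a scheme has length at most $n+a$ and that, outside an event counted as an error, its energies are at most $nP_i+a$. Let each terminal fall silent rather than exceed this energy, and append $O(a)$ zeros. The result has length $n+O(a)$ and satisfies \eqref{power}. Starting from a correspondingly smaller $n$, we see that the excess $a$ costs $O(a)$ in our lower bounds on $\log M$. A random code is then replaced by a realization with no larger error probability.

\subsection{Proofs in Section 2}

We begin with an identity and a steering lemma. We then prove Proposition \ref{p1}, and finally the upper bound in Theorem \ref{t1}.

\subsubsection{An identity and a steering lemma}

For inputs $X,U$ and noises $N,N'$, put
\[
S=X-\kappa U,\qquad T=\frac{gX+U}{\sqrt\nu},\qquad \tN=\frac{gN+N'}{\sqrt\nu}.
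\]
Then $Y-\kappa U=S+N$ and $Z/\sqrt\nu=T+\tN$. Since $\lambda\kappa=(1-\lambda)g/\nu$, the terms in $XU$ cancel in
\begin{equation}\label{cross}
\lambda S^2+(1-\lambda)T^2=a_1X^2+a_2U^2,
\end{equation}
where $a_1=\lambda+(1-\lambda)g^2/\nu$ and $a_2=\lambda\kappa^2+(1-\lambda)/\nu$. Call the inputs {\it nominal} if $U\sim N(0,P_2)$ and $S\sim N(0,q)$ are independent of each other and of the noises. Nominal inputs satisfy $\E X^2=P_1$, $\E T^2=q$ and $\E ST=gq/\sqrt\nu$. In particular, $a_1P_1+a_2P_2=q$.

Define
\begin{equation}\label{idens}
\imath(s,z)=\log\frac{\phi_1(z)}{\phi_{1+q}(s+z)}
=\sC(q)+\frac{s^2-q+2sz+q(1-z^2)}{2(1+q)}.
\end{equation}
By \eqref{cross}, for arbitrary inputs,
\begin{equation}\label{key}
\lambda\,\imath(S,N)+(1-\lambda)\,\imath(T,\tN)=C+e(X,U)+\Delta,
\end{equation}
where
\begin{align*}
e(X,U)&=\frac{a_1(X^2-P_1)+a_2(U^2-P_2)}{2(1+q)},\\
\Delta&=\frac{\lambda[2SN+q(1-N^2)]+(1-\lambda)[2T\tN+q(1-\tN^2)]}{2(1+q)} .
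\end{align*}
Given the inputs, $\Delta$ has mean zero. For nominal inputs, each square bracket has variance $4q+2q^2$, and their correlation is $g^2/\nu$. Hence $\Delta$ then has variance $V_*$.

The next lemma adapts the sign rule and the telescoping argument in the law of large numbers of \citet{FPSS19}.

\begin{lemma}\label{steer}
Fix $P>0$ and put $h=n^{-1/3}$. Let $\zeta_t$ be adapted, and standard Gaussian given the past. Define $\Sigma_0=0$ and
\[
\Sigma_t=\Sigma_{t-1}+(P+\mu_t)\zeta_t^2-P,\qquad
\mu_t=\begin{cases}-h&\text{if }\Sigma_{t-1}\geq0,\\ h&\text{if }\Sigma_{t-1}<0.\end{cases}
\]
With high probability, $\max_{t\leq n}|\Sigma_t|\leq Kn^{1/3}\ell$.
\end{lemma}

\begin{proof}
There is $K_1$ such that $\E_{t-1}e^{s(P+\mu_t)(\zeta_t^2-1)}\leq e^{K_1s^2}$ for $|s|\leq c$. Put $s=h/(2K_1)$, $u=sh$ and $y=s|\Sigma_{t-1}|$. By the choice of $\mu_t$,
\[
\E_{t-1}\cosh(s\Sigma_t)\leq e^{u/2}\cosh(y-u)=e^{u/2}(\cosh u-\tanh y\,\sinh u)\cosh y .
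\]
For small $u$, the right side is at most $\cosh y$ if $y\geq1$, because $\tanh1>3/4$. It is at most $\cosh y+1$ if $y<1$. Summing over time gives $\E\cosh(s\Sigma_t)\leq1+t$. Thus $\PP(s|\Sigma_t|>4\ell)\leq2(1+n)n^{-4}$ for each $t\leq n$.
\end{proof}

\subsubsection{Proof of Proposition \ref{p1}}

Put $R=C+x\sqrt{V_*/n}$ and $\omega=n^{1/3}\ell^2$. We use only that $|R-C|\leq K\sqrt{\ell/n}$. By padding, it suffices to find a random code with length $n+O(\omega)$, energies at most $nP_i+O(\omega)$, $\log M\geq nR-O(\omega)$, and the stated error probability.

\medskip\noindent{\it Blocks and messages.}
Let $j_1,\dots,j_k$ increase in unit steps from $\lceil n^{1/6}\rceil$ to $\lceil n^{1/3}\rceil$ and then decrease in unit steps to $\lceil n^{1/6}\rceil$. Divide $[1,n]$ into consecutive blocks $I_1,\dots,I_k$, where the length $m_b$ of $I_b$ is within one of $nj_b^2/\sum_aj_a^2$. Put $\delta_b=\ell/j_b$. Then $k=O(n^{1/3})$, $m_b\asymp j_b^2$, $|m_{b+1}-m_b|\leq Kj_b$, and
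\begin{equation}\label{sums}
h\leq K/j_b\leq\delta_b=o(1),\qquad \sum_bm_b\delta_b^2\leq K\omega,\qquad \sum_bm_b\delta_b\leq Kn^{2/3}\ell .
\end{equation}
The message is $w=(w_1,\dots,w_{k-1})$, where $w_b$ takes
\[
e^{s_b}=\big\lceil\exp\{Rm_b+3C(m_{b+1}-m_b)\}\big\rceil
\]
values. We set $w_k=1$. The second term in the exponent moves information towards the early blocks. We have $s_b=Cm_b+O(j_b)$ and
\begin{equation}\label{tail}
\sigma_b:=\sum_{a=b}^{k-1}s_a=R\sum_{a=b}^km_a-3Cm_b+O(n^{1/3}).
\end{equation}
In particular, $\log M=\sigma_1=nR+O(n^{1/3})$.

\medskip\noindent{\it Encoding.}
Write $w^b=(w_1,\dots,w_b)$, which is empty for $b\leq0$. For each $t\in I_b$ and each prefix, generate independently
\[
A_t(w^{b-2})\sim N(0,\kappa^2P_2-2\delta_b),\quad
B_t(w^{b-1})\sim N(0,3\delta_b),\quad
F_t(w^b)\sim N(0,q-\delta_b).
\]
Here $B$ is the weak layer described in the Introduction. At the start of $I_b$, the relay has an estimate of $w^{b-2}$. Let $\chi_t=1$ if it has also decided on $w_{b-1}$ before time $t$, and $\chi_t=0$ otherwise. In $I_1$ put $\chi_t=1$. Define
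\[
X_t^\circ=A_t+B_t+F_t,\qquad U_t^\circ=(A_t+\chi_tB_t)/\kappa .
\]
For a fixed value of $\chi_t$, their variances are $P_1$ and $p_t=P_2+(3\chi_t-2)\delta_b/\kappa^2$. The terminals send
\[
X_t=\Big(\frac{P_1+\mu_t}{P_1}\Big)^{1/2}X_t^\circ,\qquad
U_t=\Big(\frac{P_2+\mu_t'}{p_t}\Big)^{1/2}U_t^\circ ,
\]
where the relay uses its estimates of the messages. The numbers $\mu_t,\mu_t'\in\{-h,h\}$ follow the rule of Lemma \ref{steer}, applied to $\sum_{i<t}(X_i^2-P_1)$ and $\sum_{i<t}(U_i^2-P_2)$. Each terminal can compute its own.

After time $n$ we add a block $I_*$ of length $\lceil K_*\omega\rceil$, with $K_*$ chosen below. In it the source is silent, and the relay sends a codeword indexed by the whole message, drawn from a new i.i.d.\ $N(0,P_2)$ codebook.

\medskip\noindent{\it Decoding at the relay.}
For $t\in I_b$ define
\[
f_t=\log\frac{\phi_1(Y_t-A_t-B_t-F_t)}{\phi_{1+q-\delta_b}(Y_t-A_t-B_t)},\qquad
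v_t=\log\frac{\phi_{1+q-\delta_b}(Y_t-A_t-B_t)}{\phi_{1+q+2\delta_b}(Y_t-A_t)} .
\]
Given the earlier decisions, a candidate for $w_b$ has at time $t\in I_{b+1}$ the score
\[
\sum_{i\in I_b}f_i+\sum_{i\in I_{b+1},\,i\leq t}v_i .
\]
The relay selects the first candidate whose score reaches $s_b+2\ell$, breaking ties in a fixed order. If there is none by the end of $I_{b+1}$, it selects the value $1$.

\medskip\noindent{\it Decoding at the destination.}
For $t\leq n$ define
\begin{align*}
i_{1,t}&=f_t+(1-\chi_t)v_t=\log\frac{\phi_1(Y_t-X_t^\circ)}{\phi_{\alpha_t}(Y_t-\kappa U_t^\circ)},\\
i_{2,t}&=\log\frac{\phi_\nu(Z_t-gX_t^\circ-U_t^\circ)}{\phi_{\beta_t}(Z_t)} .
\end{align*}
Here $\alpha_t=1+q+(2-3\chi_t)\delta_b$, and $\beta_t=\nu(1+q)+O(\delta_b)$ is $\nu$ plus the variance of $gX_t^\circ+U_t^\circ$ for the given value of $\chi_t$. In $I_*$, define $i_{2,t}$ by the same formula, with $X_t^\circ=0$, $U_t^\circ$ the symbol of the new codeword, and $\beta_t=\nu+P_2$.

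Let $\cT_b=I_{b+2}\cup\dots\cup I_k$, which is empty for $b=k-1$. The destination does not know $(\chi_t)$, but this sequence is nondecreasing in each block, so it has at most $n^k$ possible values. The destination outputs a message for which, with some such sequence,
\begin{equation}\label{test}
\sum_{t\in\cT_b\cup I_*}i_{2,t}\geq\sigma_b+(k+2)\ell\quad\text{for all } b\leq k-1 .
\end{equation}

\medskip\noindent{\it Wrong candidates.}
Fix the transmitted message. We analyze an {\it ideal} system, in which the relay always uses the true message and switches when the true candidate reaches its threshold. Let $\xi_t\in\mathbb R^5$ consist of the three standardized symbols of the true message and the two noises at time $t$. The $\xi_t$ are i.i.d.\ standard Gaussian vectors, and $\chi_t,\mu_t,\mu_t'$ are predictable for their filtration. The ideal system is independent of all symbols attached to wrong prefixes.

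Condition on the true symbols and the noises. For a wrong candidate at the relay with a correct earlier prefix, the exponential of the score is a martingale of mean one. By the maximal inequality, the probability that any such candidate reaches its threshold is at most $kn^{-2}$. At the destination, consider a message that first differs from the true one in coordinate $b$, together with a fixed switching sequence. All of its symbols in $\cT_b\cup I_*$ belong to wrong prefixes. The exponential of the left side of \eqref{test} therefore has mean one. There are at most $e^{\sigma_b}n^k$ such pairs. Hence the probability that some wrong message passes \eqref{test} is also at most $kn^{-2}$.

\medskip\noindent{\it The true message.}
From now on all quantities refer to the true message in the ideal system. For $t\leq n$ put
\[
L_t=\lambda i_{1,t}+(1-\lambda)i_{2,t}-e(X_t,U_t).
\]
This is a quadratic polynomial in $\xi_t$. Let $L_t^*$ be the polynomial obtained by setting $\delta_b=h=0$, which makes the inputs nominal. By \eqref{key}, the $L_t^*$ are i.i.d.\ with mean $C$ and variance $V_*$. We need two claims.

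\begin{claim}\label{c1}
With high probability, for every $b\leq k-1$, the true value of $w_b$ reaches its threshold during $I_{b+1}$, and
$\sum_{t\in\cT_b}i_{1,t}\leq\sigma_b+K\omega$.
\end{claim}

\begin{claim}\label{c2}
With high probability, $|\sum_{t\in I}(L_t-L_t^*)|\leq K\omega$ for all intervals $I\subset[1,n]$.
\end{claim}

We first deduce the proposition. By the Berry--Esseen theorem, the event
\begin{equation}\label{good}
\sum_{t=1}^nL_t^*\geq nR
\end{equation}
fails with probability at most $\Phi(x)+K/\sqrt n$. For each $b$, either $\cT_b$ or its complement in $[1,n]$ has at most $Kj_b^3$ elements. By \eqref{bern} and $j_b^3\leq Kn$, with high probability the sum of $L_t^*-R$ over that interval is $O(\sqrt\ell\,j_b^{3/2})=o(m_b)$, uniformly in $b$. On \eqref{good} it follows in both cases that
\[
\sum_{t\in\cT_b}L_t^*\geq R|\cT_b|-o(m_b)=R\sum_{a=b}^km_a-(2C+o(1))m_b\geq\sigma_b-K\omega ,
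\]
where we used \eqref{tail}. Lemma \ref{steer} gives $|\sum_{\cT_b}e(X_t,U_t)|\leq K\omega$. Together with the two claims, this yields
\[
(1-\lambda)\sum_{\cT_b}i_{2,t}=\sum_{\cT_b}L_t+\sum_{\cT_b}e(X_t,U_t)-\lambda\sum_{\cT_b}i_{1,t}\geq(1-\lambda)\sigma_b-K\omega .
\]
The constant here does not depend on $K_*$. With high probability, $\sum_{I_*}i_{2,t}\geq\frac12\sC(P_2/\nu)K_*\omega$. Since $\lambda<1$ and $(k+2)\ell\leq\omega$, the true message passes \eqref{test} if $K_*$ is large.

If no wrong candidate reaches a threshold and every true one does so in time, then the actual and ideal systems coincide, by induction on $t$. By Lemma \ref{steer} and \eqref{bern}, their energies are at most $nP_i+O(\omega)$ with high probability. This proves Proposition \ref{p1}, given the two claims.

\begin{proof}[Proof of Claim \ref{c1}]
For $t\in I_b$ we have $X_t=(1+O(h))X_t^\circ$. Therefore
\begin{align*}
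\E_{t-1}f_t&=\sC(q-\delta_b)+O(h)=C-\frac{\delta_b}{2(1+q)}+O(\delta_b^2+h),\\
\E_{t-1}v_t&=\frac12\log\frac{1+q+2\delta_b}{1+q-\delta_b}+O(h)=\frac{3\delta_b}{2(1+q)}+O(\delta_b^2+h).
\end{align*}
Let $\Lambda_b=m_b\delta_b/(2(1+q))$. Then $\Lambda_b\asymp j_b\ell$ and $\Lambda_{b+1}=(1+o(1))\Lambda_b$. By \eqref{bern}, the fluctuations over a block are $O(j_b\sqrt\ell)$. Hence, with high probability and uniformly in $b$,
\[
\sum_{I_b}f_t=Cm_b-(1+o(1))\Lambda_b,\qquad \sum_{I_{b+1}}v_t=(3+o(1))\Lambda_b,\qquad \max_t|v_t|\leq K\ell .
\]
The threshold is $s_b+2\ell=Cm_b+o(\Lambda_b)$. So the true score starts $I_{b+1}$ below the threshold, crosses it within that block, and overshoots by at most $K\ell$. That is,
\[
\sum_{I_b}f_t+\sum_{I_{b+1}}(1-\chi_t)v_t=s_b+O(\ell),\qquad \sum_{I_{b+1}}(1-\chi_t)v_t=O(\Lambda_b).
\]
Sum the first relation over the indices $b+2,\dots,k-1$. When $\cT_b$ is nonempty, the remaining parts of $\sum_{\cT_b}i_{1,t}$ are $\sum_{I_{b+2}}(1-\chi_t)v_t$ and $\sum_{I_k}f_t$. Both are $O(\omega)$, and so is $k\ell$. Since all $s_a\geq0$, the claim follows.
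\end{proof}

\begin{proof}[Proof of Claim \ref{c2}]
Let $t\in I_b$ and $\delta=\delta_b$. We show that
\begin{equation}\label{drift}
\E_{t-1}L_t=C+O(\delta^2).
\end{equation}
Apply \eqref{key} to the actual inputs $X_t,U_t$, and drop the index $t$. It suffices to show that $\imath(S,N)-i_1$ and $\imath(T,\tN)-i_2$ have conditional means $O(\delta^2)$. We have
\begin{align*}
\imath(S,N)-i_1&=\log\frac{\phi_1(Y-X)}{\phi_1(Y-X^\circ)}+\log\frac{\phi_{\alpha}(Y-\kappa U^\circ)}{\phi_{1+q}(Y-\kappa U)},\\
\imath(T,\tN)-i_2&=\log\frac{\phi_\nu(Z-gX-U)}{\phi_\nu(Z-gX^\circ-U^\circ)}+\log\frac{\phi_{\beta}(Z)}{\phi_{\nu(1+q)}(Z)} .
\end{align*}
The first terms on the right have conditional means $\frac12\E_{t-1}(X-X^\circ)^2$ and $\frac1{2\nu}\E_{t-1}(g(X-X^\circ)+U-U^\circ)^2$. Both are $O(\delta^2)$.

Given the past, $X^\circ-\kappa U^\circ$ is independent of $U^\circ$. Hence $\E_{t-1}[(Y-\kappa U^\circ)U^\circ]=O(h)$. As $U=(1+O(\delta))U^\circ$, we obtain
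\[
\E_{t-1}(Y-\kappa U)^2=y+O(\delta^2),\quad\text{where } y:=\E_{t-1}(Y-\kappa U^\circ)^2=1+q+O(\delta).
\]
The function $s\mapsto\log s+y/s$ is stationary at $s=y$, so its values at $\alpha$ and $1+q$ differ by $O(\delta^2)$. This bounds the mean of the second term in the first line. The same stationarity, with $y=\E_{t-1}Z^2=\nu(1+q)+O(\delta)$, handles the second line. Thus \eqref{drift} holds.

The coefficients of the polynomial $L_t-L_t^*$ are $O(\sqrt{\delta_b})$. By \eqref{bern}, \eqref{drift} and \eqref{sums}, with high probability,
\[
\Big|\sum_{t\in I}(L_t-L_t^*)\Big|\leq K\sum_bm_b\delta_b^2+K\Big(\ell\sum_bm_b\delta_b\Big)^{1/2}+K\ell\leq K\omega .\qedhere
\]
\end{proof}

\subsubsection{Proof of the upper bound in Theorem \ref{t1}}

Consider a code with complete feedback and error probability at most $\eps$. Let $\cS=\{\widehat W=W\}$ and $\cF_t=\sigma(W,N_i,N_i':i\leq t)$. We may assume that $\log M\geq nC-\sqrt n\,\ell$. Put
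\[
J_1=\sum_{t=1}^n\imath(S_t,N_t),\qquad J_2=\sum_{t=1}^n\imath(T_t,\tN_t).
\]
Run the same code under two other laws. Under $\QQ_1$, the variable $Y_t$ is $N(\kappa U_t,1+q)$ given the past, and the conditional law of $Z_t$ given $Y_t$ and the past is unchanged. Under $\QQ_2$, the variable $Z_t$ is $N(0,\nu(1+q))$ given the past, and the conditional law of $Y_t$ given $Z_t$ and the past is unchanged. In both cases $Z^n$ is independent of $W$, so $\QQ_r(\cS)=1/M$. Also $d\PP/d\QQ_r=e^{J_r}$. Hence
\begin{equation}\label{cut}
\PP(\cS,\ J_r<\log M-\ell)\leq1/n,\qquad r=1,2 .
\end{equation}

The following assertions hold on $\cS$, outside an event of probability $O(1/n)$. By \eqref{cut}, \eqref{key} and \eqref{power},
\begin{equation}\label{conv1}
\sum_{t=1}^n\Delta_t\geq\log M-nC-\ell .
\end{equation}
By \eqref{mgf}, the noise terms of \eqref{idens} contribute $O(\sqrt n\,\ell)$ to $J_1$ and $J_2$. Thus \eqref{cut} also shows that $\sum S_t^2$ and $\sum T_t^2$ are at least $nq-K\sqrt n\,\ell$. On the other hand,
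\[
\lambda\sum S_t^2+(1-\lambda)\sum T_t^2=a_1\sum X_t^2+a_2\sum U_t^2\leq nq .
\]
If $g>0$, all four weights are positive. Together with \eqref{power}, this shows that each of the four sums is within $K\sqrt n\,\ell$ of $n$ times its nominal mean. Since $\kappa>0$, the same is true of $\sum X_tU_t$, and therefore of $\sum S_tT_t$. If $g=0$, then $\lambda=0$, and we obtain this conclusion for $\sum T_t^2$, which is all we need.

Write $\Delta_t=\xi_t^\top\Theta\xi_t-\tr\Theta+c_t^\top\xi_t$, where $\xi_t=(N_t,N_t')^\top$, $\Theta$ is a fixed symmetric matrix, and
\[
(1+q)c_t=\lambda S_t\,(1,0)^\top+(1-\lambda)T_t\,(g,1)^\top/\sqrt\nu .
\]
Let $\Gamma_t=\sum_{i\leq t}c_ic_i^\top$, and let $\Gamma_*$ be the nominal mean of $c_tc_t^\top$. We have shown that, in operator norm,
\begin{equation}\label{conv2}
\|\Gamma_n-n\Gamma_*\|\leq K_1\sqrt n\,\ell .
\end{equation}

We now complete $\Gamma_n$ to the nonrandom matrix $\overline\Gamma=n\Gamma_*+K_1\sqrt n\,\ell\,\mathrm{Id}$. The scalar version of this device was used by \citet{FT15}. For $t\leq n$ put $c_t'=c_t\one\{\Gamma_t\leq\overline\Gamma\}$. Let $c'_{n+1},c'_{n+2}$ be the columns of the symmetric square root of $\overline\Gamma-\sum_{t\leq n}c_t'c_t'^\top$. With two further independent Gaussian vectors, set
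\[
F=\sum_{t=1}^{n+2}\big(\xi_t^\top\Theta\xi_t-\tr\Theta+c_t'^\top\xi_t\big).
\]
The conditional characteristic function of the $t$-th summand is
\[
\psi(s)\exp\{-\tfrac12s^2c_t'^\top(\mathrm{Id}-2\mathrm{i}s\Theta)^{-1}c_t'\},
\]
where $\psi$ is nonrandom and has no zeros. The product of these functions depends only on $\sum c_t'c_t'^\top=\overline\Gamma$. Dividing $e^{\mathrm isF}$ by this product and conditioning successively, we find that the product equals $\E e^{\mathrm isF}$.

Hence the law of $F$ is unchanged if the $c_t'$ are replaced by nonrandom vectors with the same sum $\overline\Gamma$. These can be chosen bounded, by assigning half of the indices to each eigenvector of $\overline\Gamma$. The Berry--Esseen theorem for independent summands therefore applies to $F$, with error $K/\sqrt n$ and variance $nV_*+O(\sqrt n\,\ell)$.

On \eqref{conv2}, we have $c_t'=c_t$ for $t\leq n$ and $|c'_{n+1}|^2+|c'_{n+2}|^2\leq K\sqrt n\,\ell$. So $|F-\sum_{t\leq n}\Delta_t|\leq Kn^{1/4}\ell$, outside a further event of probability $O(1/n)$. By \eqref{conv1},
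\[
1-\eps\leq\PP\big(F\geq\log M-nC-Kn^{1/4}\ell\big)+K/n .
\]
The normal approximation of $F$ gives the stated bound.\qed

\subsection{Proofs in Section 3}

We first construct the codes for Theorems \ref{t2} and \ref{t3}. We then show that the relay can estimate the input of the source, and use this to prove the converse in Theorem \ref{t2}.

\subsubsection{Codes with unequal blocks}

Here the block Markov code of \citet{CE79} suffices, with the backward decoding of \citet{WM85}, provided that the block lengths and relay powers vary. For $0\leq\rho\leq1/2$ put
\[
R_1=\sC((1-\rho^2)P_1),\qquad R_2(p)=\sC\big((g^2P_1+p+2g\rho\sqrt{P_1p})/\nu\big).
\]

\begin{lemma}\label{bm}
Let $m_1,\dots,m_k$ be block lengths, $p_b\in[0,2P_2]$ and $\gamma_b>0$. Suppose that $m_{b+1}\leq2m_b$ and $m_{b+1}R_2(p_{b+1})\geq m_bR_1$ for $b<k$. There is a random code with i.i.d.\ Gaussian codewords, of powers $P_1$ and $p_b$ in block $b$, such that
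\[
\log M\geq\sum_{b<k}(m_bR_1-2\gamma_b\sqrt{m_b}),
\]
and the probability of an error at the relay or at the destination is at most $K\sum_{b<k}e^{-c\gamma_b^2}$.
\end{lemma}

\begin{proof}
Let $w_0=w_k=1$. For $0<b<k$, let $w_b$ take $\lceil\exp(m_bR_1-2\gamma_b\sqrt{m_b})\rceil$ values. In block $b$, the relay sends $\sqrt{p_b}\,G_b(w_{b-1})$, and the source sends
\[
\rho\sqrt{P_1}\,G_b(w_{b-1})+\sqrt{(1-\rho^2)P_1}\,G_b'(w_{b-1},w_b),
\]
where all $G_b(\cdot),G_b'(\cdot,\cdot)$ are independent standard Gaussian vectors. The relay decodes $w_b$ from block $b$, knowing $w_{b-1}$. The destination decodes $w_b$ from block $b+1$, knowing $w_{b+1}$. Both compare the information density with $m_bR_1-\gamma_b\sqrt{m_b}$.

We may assume $2\gamma_b\leq R_1\sqrt{m_b}$, since otherwise $w_b$ takes one value. For the true candidate, the information density is a sum of at most $2m_b$ i.i.d.\ Gaussian quadratic polynomials, with total mean at least $m_bR_1$. It misses the threshold with probability at most $e^{-c\gamma_b^2}$. By Markov's inequality, some wrong candidate reaches the threshold with probability at most $e^{-\gamma_b\sqrt{m_b}}\leq e^{-c\gamma_b^2}$.
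\end{proof}

In the applications below, Chebyshev's inequality shows that the energies of the true codewords are within $K\sqrt n$ of their means, except with probability $\eps/2$. Padding removes this excess.

\begin{proof}[Proof of Theorem \ref{t3}]
Since $Z^n$ is a randomized function of $Y^n$, the upper bound follows from \eqref{p2p}. For the lower bound take $\rho=0$ and $p_b=P_2$. Then $R_1=C$ and $r:=C/R_2(P_2)<1$. Let $m_1=\lfloor(1-r)n\rfloor$ and $m_{b+1}=\lceil rm_b\rceil$, and stop at the first $k$ with $m_k\leq\sqrt n$. Then $m_b=(1-r)r^{b-1}n+O(1)$, $k=O(\ell)$ and $\sum m_b=n+O(\sqrt n)$. Take $\gamma_b=K_1b$, with $K_1$ so large that the error bound in Lemma \ref{bm} is at most $\eps/2$. As $\sum\gamma_b\sqrt{m_b}=O(\sqrt n)$, the result follows.
\end{proof}

\begin{proof}[Proof of the right inequality in Theorem \ref{t2}]
Write $P=P_1=P_2$. Let $J=\lceil(n/\ell)^{1/9}\rceil$ if $g>0$ and $J=\lceil(n/\ell)^{1/5}\rceil$ if $g=0$. Let $j_1,\dots,j_k$ increase in unit steps from a constant $j_0$ to $J$ and then return to $j_0$. Choose $m_b$ within one of $nj_b^4/\sum_aj_a^4$, with total $n$. Put $r_1=0$ and $r_b=m_{b-1}/m_b-1$ for $b\geq2$. Then $r_b=O(1/j_b)$, and
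\[
\Big|\sum_bm_br_b\Big|\leq1,\qquad\sum_bm_br_b^2\leq Kn/J^2,\qquad m_k\leq Kn/J^5 .
\]
Near $(p,\rho)=(P,0)$, Taylor's formula gives
\[
R_2(p)=C+\frac{p-P+2g\rho P}{2\nu(1+P)}+O\big((p-P)^2+\rho^2\big).
\]
Set $p_b=P+2\nu(1+P)Cr_b-2g\rho P+K_1(r_b^2+\rho^2)$. Choose $K_1$ large, and then $j_0$ large. For all small $\rho$ we get $R_2(p_b)\geq(1+r_b)C\geq(1+r_b)R_1$, and all hypotheses of Lemma \ref{bm} hold. The mean energy of the relay satisfies
\[
\sum_bm_bp_b\leq nP-2g\rho Pn+K_2n/J^2+K_1n\rho^2 .
\]
If $g=0$, take $\rho=0$; the excess energy is $O(n/J^2)$. If $g>0$, take $\rho=K_2/(2gPJ^2)$; the excess energy and $n(C-R_1)$ are both $O(n/J^4)$. Finally take $\gamma_b=K_3\sqrt\ell$ with $K_3$ large, so that $\sum\gamma_b\sqrt{m_b}\leq K\sqrt{nJ\ell}$. After padding, the loss is $O(n/J^2+\sqrt{nJ\ell})$ if $g=0$, and $O(n/J^4+\sqrt{nJ\ell})$ if $g>0$. In both cases this is $O(n^\alpha\ell^{1-\alpha})$.
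\end{proof}

\subsubsection{Estimation at the relay}

For the rest of the paper $P_1=P_2=P$. Fix a code with error probability at most $\eps$, and let $\cS=\{\widehat W=W\}$ and $L=\max\{nC-\log M,\sqrt n\,\ell\}$. In proving the left inequality in Theorem \ref{t2}, we may assume that $L\leq n^{2/3}$. Define
\begin{equation}\label{Ddef}
L'=\begin{cases}\sqrt{nL}&\text{if } g>0,\\ L&\text{if } g=0,\end{cases}\qquad D=\sqrt{nL'} .
\end{equation}
Then $L\leq L'\leq D$ and $n^{3/4}\leq D\leq n^{11/12}$.

Let $\QQ$ be the law under which the $Y_t\sim N(0,1+P)$ and $N_t'\sim N(0,1)$ are all independent. Note that $U^t$ and $Z^t$ are functions of $(Y^t,N'^t)$. Given $W$, the density of $(Y^n,N'^n)$ with respect to $\QQ$ is $e^{J_1}$, where now $J_1=\sum\imath(X_t,N_t)$, with $q=P$ in \eqref{idens}.

The next lemma works under a law concentrated on correct decoding, as in \citet{GE09} and \citet{TW20}. We write $\KL$ for relative entropy.

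\begin{lemma}\label{est}
Let $\tP$ be a law of $(W,N^n,N'^n)$ with $\tP(\cS)=1$ and $\KL(\tP\|\PP)\leq\ell$. For each $t\leq n$ there are measurable functions $\widehat X_1,\dots,\widehat X_t$ of $(Y^t,N'^t)$ such that
\[
\sum_{i=1}^t\tE\min\{1,(X_i-\widehat X_i)^2\}\leq KD .
\]
\end{lemma}

\begin{proof}
All entropies are taken under $\tP$, and $\sh$ denotes differential entropy. Put $\sh_0=\frac12\log(2\pi e)$ and $\sh_1=\sh_0+\frac12\log\nu$.

Suppose that $F$ satisfies \eqref{mgf} under a reference law, and that the relative entropy of $\tP$ from this law is at most $d\leq Kn$. The Donsker--Varadhan inequality gives $|\tE F|\leq d/s+Kns$ for $0<s\leq c$, and hence
\begin{equation}\label{DV}
|\tE F|\leq K\sqrt{nd}.
\end{equation}
In particular, let $\zeta$ have dimension $m\leq2n$ and relative entropy at most $d$ from the standard Gaussian law. Then $\tE|\zeta|^2=m+O(\sqrt{nd})$, and so
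\begin{equation}\label{ent}
\sh(\zeta)=m\sh_0+O(\sqrt{nd}).
\end{equation}
The same holds for $\sh(\zeta|W)$ if the conditional relative entropy is at most $d$.

\smallskip\noindent{\it Step 1: the first cut.}
Under $\tP$, the message is a function of $(Y^n,N'^n)$. The relative entropy of this pair from $\QQ$ is therefore $\KL(\tP\|\PP)-\log M+\tE J_1$. By \eqref{power}, \eqref{idens} and \eqref{DV}, we have $\tE J_1\leq nC+K\sqrt{n\ell}$. So this relative entropy is at most $2L$. The map $(Y^t,N'^t)\mapsto(Y^t,Z^t)$ preserves volume. By \eqref{ent},
\begin{equation}\label{e1}
\sh(Y^t,Z^t)=t(2\sh_0+C)+O(D),\qquad \sh(Y^t,Z^t|W)=2t\sh_0+O(D).
\end{equation}

\noindent{\it Step 2: the second cut.}
Under $\QQ$, the variable $Z_i-U_i$ is $N(0,g^2(1+P)+1)$ given the past. Thus
\[
F=|Z^n|^2-|U^n|^2-n(g^2(1+P)+1)
\]
satisfies \eqref{mgf} under $\QQ$. If $g=0$, it does so under $\PP$ as well. Applying \eqref{DV} with $d=2L$, or with $d=\ell$ if $g=0$, we get
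\begin{equation}\label{e2}
\tE|Z^n|^2\leq n\nu(1+P)+KL',\qquad\text{hence}\qquad \sh(Z^n)\leq n(\sh_1+C)+KL' .
\end{equation}
Given $\cF_{i-1}=\sigma(W,N^{i-1},N'^{i-1})$, the variable $Z_i$ is a translate of $\sqrt\nu\,\tN_i$. By the chain rule, the conditional relative entropies of the $\tN_i$ from $N(0,1)$ have sum at most $\ell$. Using \eqref{DV} for their second moments, we obtain, for $0\leq u\leq u'\leq n$,
\begin{equation}\label{e3}
\sh(Z_{u+1},\dots,Z_{u'}|W,Z^u)\geq\sum_{i=u+1}^{u'}\sh(Z_i|\cF_{i-1})\geq(u'-u)\sh_1-L .
\end{equation}
Also $\sh(Z^n)=H(W)+\sh(Z^n|W)$, where the entropy $H(W)$ is at least $\log M-\ell\geq nC-2L$.

This has two consequences. First, \eqref{e2} gives $\sh(Z^n|W)\leq n\sh_1+KL'$. Applying \eqref{e3} before and after time $t$, we get $\sh(Z^t|W)=t\sh_1+O(L')$. Second, \eqref{e3} gives $\sh(Z^n)\geq n(\sh_1+C)-3L$. With the moment bound in \eqref{e2}, this shows that $Z^n$, and hence $Z^t$, has relative entropy at most $KL'$ from the i.i.d.\ $N(0,\nu(1+P))$ law. By \eqref{ent}, $\sh(Z^t)=t(\sh_1+C)+O(D)$. Subtracting these two estimates from \eqref{e1} yields
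\begin{equation}\label{e4}
\begin{split}
\sh(Y^t|Z^t)&=t(2\sh_0-\sh_1)+O(D),\\
\sh(Y^t|Z^t,W)&=t(2\sh_0-\sh_1)+O(D).
\end{split}
\end{equation}

\noindent{\it Step 3: the estimator.}
For $i\leq t$, let $\pi_i$ be the conditional density of $Y_i$ given $(Z^t,Y^{i-1})$, and let $\pi_i'$ be its conditional density given $(W,Z^t,Y^{i-1})$. Let $\gamma_{i,x}$ be the Gaussian density with mean $(x+g(Z_i-U_i))/\nu$ and variance $1/\nu$. For $x=X_i$, the variable $Y_i$ differs from this mean by $(N_i-gN_i')/\nu$, which is $N(0,1/\nu)$ under $\PP$. By \eqref{DV},
\[
-\sum_{i\leq t}\tE\log\gamma_{i,X_i}(Y_i)=t(2\sh_0-\sh_1)+O(D).
\]
Comparing with \eqref{e4} and using the chain rule, we find
\[
\sum_{i\leq t}\tE\KL(\pi_i'\|\pi_i)\leq KD,\qquad\sum_{i\leq t}\tE\KL(\pi_i'\|\gamma_{i,X_i})\leq KD .
\]
The Hellinger distance $d_H(f,f')=\|\sqrt f-\sqrt{f'}\|_2$ satisfies $d_H^2\leq\KL$. By the triangle inequality, $\sum\tE\,d_H^2(\pi_i,\gamma_{i,X_i})\leq KD$.

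Let $\widehat X_i$ be the first rational $x$, in a fixed enumeration, for which $d_H(\pi_i,\gamma_{i,x})$ is within $1/n$ of its infimum over $x$. This is a measurable function of $(Z^t,Y^{i-1})$, and
\[
2\big(1-e^{-(X_i-\widehat X_i)^2/(8\nu)}\big)=d_H^2(\gamma_{i,X_i},\gamma_{i,\widehat X_i})\leq8\,d_H^2(\pi_i,\gamma_{i,X_i})+2n^{-2}.
\]
Summing over $i$ proves the lemma.
\end{proof}

\subsubsection{Proof of the left inequality in Theorem \ref{t2}}

We treat a fluctuation of the noise as a slightly worse channel, an idea used for joint source--channel coding by \citet{KOP20}. The test below plays the role of the relation between information and estimation error of \citet{GSV05}.

Put $\beta=(1-\eps)^2/10$, $K_1=2P/\beta$ and $c_0=P/(8(1+P))$. Fix $\theta\in(0,1)$ with
\begin{equation}\label{theta}
2\theta+2\sqrt{\theta(2K_1+4)}\leq c_0 .
\end{equation}
Let $m=\lceil K_2D\rceil$, with $K_2$ chosen below, and set
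\[
k=\lfloor n/m\rfloor,\qquad \eta=\Big(\frac{\log k}{2m}\Big)^{1/2},\qquad I_b=\{(b-1)m+1,\dots,bm\}\quad(b\leq k).
\]
Then $\log k\asymp\ell$, $\eta\to0$ and $\eta m\to\infty$. Let $\PP_b$ be the law obtained from $\PP$ by raising the variance of $N_i$ to $1+\eta$ for $i\in I_b$. The density $\Lambda_b=d\PP_b/d\PP$ satisfies
\begin{equation}\label{chi}
\E\Lambda_b^2=(1-\eta^2)^{-m/2}\leq e^{m\eta^2}=\sqrt k .
\end{equation}

If $\PP_b(\cS)\geq\beta$, then $\tP=\PP_b(\,\cdot\,|\cS)$ satisfies $\KL(\tP\|\PP)\leq\log(\sqrt k/\beta^2)\leq\ell$, by Jensen's inequality. In this case take $\widehat X_i$, $i\in I_b$, from Lemma \ref{est} with $t=bm$. Otherwise take $\widehat X_i=0$. Let $\cG_b$ be the event that $|X_i-\widehat X_i|>\theta$ for at most $\theta m$ indices in $I_b$. In the first case, Markov's inequality gives $\tP(\cG_b^c)\leq KD/(\theta^3m)$. So for large $K_2$ we have, in both cases,
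\begin{equation}\label{SG}
\PP_b(\cS\setminus\cG_b)\leq\beta .
\end{equation}

Under all our laws, adjoin standard Gaussian variables $G_i$, independent of each other and of everything else. For $i\in I_b$ put $Y_i'=Y_i+\sqrt\eta\,G_i$. Let $\widehat X_i'$ be the function $\widehat X_i$ evaluated with $Y'$ in place of $Y$ on $I_b$, its other arguments being unchanged. With $s=P/(1+P+\eta)$, let $v_i\in\{-1,1\}$ be the sign of $sY_i'-\widehat X_i'$. Define
\[
T_b=\sum_{i\in I_b}v_i\Big(G_i-\frac{\sqrt\eta\,Y_i'}{1+P+\eta}\Big),\qquad
\cH_b=\{T_b\geq2c_0\sqrt\eta\,m\}.
\]
Let $\cH$ be the event that at least $\beta k$ of the $\cH_b$ occur. It depends only on $(Y^n,N'^n,G^n)$.

\begin{claim}\label{c3}
We have $\QQ(\cH)\leq2^ke^{-2c_0^2\beta\eta mk}$ and $\PP(\cS\cap\cH)\geq6\beta$.
\end{claim}

We first finish the proof of the theorem. By Chebyshev's inequality, $\PP(J_1>nC+K\sqrt n)\leq\beta$. The decoding sets are disjoint sets of values of $(Y^n,N'^n)$. Changing measure on each of them and using the claim, we get
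\begin{align*}
5\beta\leq\PP\big(\cS\cap\cH\cap\{J_1\leq nC+K\sqrt n\}\big)
&\leq M^{-1}e^{nC+K\sqrt n}\,\QQ(\cH)\\
&\leq\exp\{L+K\sqrt n+k-2c_0^2\beta\eta mk\}.
\end{align*}
Since $mk\geq n/2$ and $K\sqrt n+k=o(L)$, it follows that
\[
L\geq c\,\eta n\geq c\,n\sqrt{\ell/D}.
\]
By \eqref{Ddef}, this reads $L^{9/8}\geq c\,n^{5/8}\ell^{1/2}$ if $g>0$, and $L^{5/4}\geq c\,n^{3/4}\ell^{1/2}$ if $g=0$. Thus $L\geq c\,n^\alpha\ell^{1-\alpha}$. This exceeds $\sqrt n\,\ell$, so $L=nC-\log M$, and the theorem follows.

\begin{proof}[Proof of Claim \ref{c3}]
Under $\QQ$, condition on all variables of the earlier windows and on $(Y_i',N_i')_{i\in I_b}$. The signs $v_i$ are then fixed, and $T_b$ is a centered Gaussian variable with variance at most $m$. So $\cH_b$ has conditional probability at most $e^{-2c_0^2\eta m}$. A union bound over sets of windows gives the first assertion.

For the second, let $\mathcal B_b=\sigma(W,N_i,N_i',G_i:i\leq bm)$ and $z_i=sY_i'-X_i$. Under $\PP$, given $\mathcal B_{b-1}$ and $(Y_i',N_i')_{i\in I_b}$, the $G_i$ in $I_b$ are independent Gaussian variables with means $\sqrt\eta\,(Y_i'-X_i)/(1+\eta)$. Therefore $T_b$ is Gaussian, with variance at most $m$ and mean
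\begin{equation}\label{mean}
\frac{\sqrt\eta}{1+\eta}\sum_{i\in I_b}v_iz_i .
\end{equation}

Let $\mathcal E_b=\{\sum_{I_b}X_i^2>K_1m\}$. This event depends only on $W$, and by \eqref{power} it occurs for at most $nP/(K_1m)\leq\beta k$ windows. Given $\mathcal B_{b-1}$, the $z_i$ are independent $N((s-1)X_i,s^2(1+\eta))$ variables, so the conditional mean of $|z_i|$ is at least $s\sqrt{2/\pi}\geq5c_0$. Outside $\mathcal E_b$, with conditional probability $1-o(1)$, uniformly in $b$ and in the past,
\[
\sum_{I_b}|z_i|\geq4c_0m,\qquad\sum_{I_b}z_i^2\leq(2K_1+4)m .
\]
Suppose also that $|X_i-\widehat X_i'|>\theta$ for at most $\theta m$ indices in $I_b$. At each other index, $v_i$ can differ from the sign of $z_i$ only if $|z_i|\leq\theta$. By the Cauchy--Schwarz inequality and \eqref{theta},
\[
\sum_{I_b}v_iz_i\geq4c_0m-2\theta m-2\sqrt{\theta(2K_1+4)}\,m\geq3c_0m .
\]
By \eqref{mean} and $\eta m\to\infty$, the event $\cH_b$ then has conditional probability $1-o(1)$.

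The source has no feedback. Hence, given $\mathcal B_{b-1}$, the variables $(Y_i',N_i')_{I_b}$ have under $\PP$ the law that $(Y_i,N_i')_{I_b}$ have under $\PP_b$. We conclude that
\begin{equation}\label{mub}
\begin{split}
\mu_b:=\PP(\cH_b|\mathcal B_{b-1})&\geq\PP_b(\cG_b|\mathcal B_{b-1})-\one_{\mathcal E_b}-o(1)\\
&\geq\PP_b(\cS|\mathcal B_{b-1})-\PP_b(\cS\setminus\cG_b|\mathcal B_{b-1})-\one_{\mathcal E_b}-o(1).
\end{split}
\end{equation}

Consider the martingale $\pi_b=\PP(\cS|\mathcal B_b)$. Since $\Lambda_b$ is $\mathcal B_b$-measurable and independent of $\mathcal B_{b-1}$,
\[
\PP_b(\cS|\mathcal B_{b-1})-\pi_{b-1}=\E[\Lambda_b(\pi_b-\pi_{b-1})|\mathcal B_{b-1}].
\]
By \eqref{chi} and $\sum_b\E(\pi_b-\pi_{b-1})^2\leq1$, the $L^1$ norms of these differences have sum at most $k^{3/4}$. Centering the indicators by their predictable means gives $\E|\sum_b(\one_{\cH_b}-\mu_b)|\leq\sqrt k$. Moreover, $\E[\one_\cS\pi_{b-1}]=\E\pi_{b-1}^2\geq(1-\eps)^2=10\beta$, and $\PP_b$ agrees with $\PP$ on $\mathcal B_{b-1}$. Multiply \eqref{mub} by $\one_\cS$, sum over $b$, and use \eqref{SG}. This gives
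\[
\E\Big[\one_\cS\sum_{b=1}^k\one_{\cH_b}\Big]\geq10\beta k-2\beta k-o(k)\geq7\beta k .
\]
The left side is at most $\beta k+k\,\PP(\cS\cap\cH)$, which proves the second assertion.
\end{proof}

\end{document}
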